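\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,booktabs}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\theoremstyle{remark}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}

\title{\bf Identifying Malaria Vaccine Efficacy Under Interaction and Pleiotropy: Mendelian Factorial Design with Repeated Fevers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mendelian factorial design uses a protective genetic trait to identify the efficacy of a malaria vaccine when no fever can be reliably attributed to malaria. The identification theorem of Hasegawa and Small requires that the trait not interact with the vaccine, that it have no effect on other fevers, and that the endpoint be linear. We show that records of repeated fevers allow all three requirements to be removed. We assume instead that the strength of a child's genetic protection is unrelated to the child's underlying risk, that the two kinds of risk satisfy a rank condition, and that serial dependence is limited. The two risks may be correlated and may be driven by unknown numbers of frailties. Vaccine efficacy in each genotype is then an explicit function of the first two moments of the fever counts, apart from one degenerate case that we characterize exactly. A plug-in estimator is $\sqrt n$-consistent and asymptotically normal, and interaction and pleiotropy become testable with a single trait. For conditionally Poisson counts, a further checkable condition identifies the whole distribution of malaria-attributable fevers, including the time to the first one. We also give the sharp identification region without the new assumptions, which shows that some added structure is unavoidable.
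\end{abstract}

\section{Introduction}

Malaria kills hundreds of thousands of children each year, and decisions about new vaccines rest on their estimated efficacy against clinical disease. That quantity is hard to measure. Many children in endemic areas carry parasites without being ill, so a febrile child with parasites may owe the fever to something else. Case definitions based on parasite density \citep{smith1994} misclassify fevers in both directions and can bias efficacy estimates substantially \citep{small2010}. Correcting them is complicated by measurement error and by the killing of parasites by fever \citep{lee2019}.

\citet{hs}, henceforth HS, found a way around case definitions. Their \emph{Mendelian factorial design} (MFD) crosses the randomized vaccine with a protective trait such as the sickle cell trait. In each arm, the difference in fever incidence between genotypes consists only of malaria-attributable fevers. Their Proposition 1 states that one minus the ratio of the two differences is the vaccine efficacy. To our knowledge it remains the strongest identification result for this design.

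The result has three limitations, all discussed by HS. First, the trait must prevent the same fraction of malaria fevers in both arms. This is doubtful for blood-stage vaccines, which act at the same stage of infection as the trait. Second, the trait must have no effect on other fevers, that is, no pleiotropy. Third, the endpoint must be linear in the fever record, which rules out the risk of at least one malaria-attributable fever.

This paper removes these limitations by using the way in which a child's fevers are spread over time. Our main result, Proposition \ref{prop:main}, recovers the efficacy of the trait against malaria, and its efficacy against other fevers, \emph{separately in each arm}. Nothing is assumed about how the vaccine acts or how it interacts with the trait. This requires assumptions on repeated fevers that HS do not make, so the two models are not nested. Proposition \ref{prop:region} shows that no mere weakening of their assumptions could achieve the same end.

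In \S\ref{sec:parallels} we describe the idea informally and relate it to earlier work. In \S\ref{sec:framework} we state the identification results, develop an estimator and work through an example. Appendix \ref{app:time} treats nonlinear endpoints. For proportional malaria rates, it also lets genetic protection depend on malaria risk. Proofs are in Appendix \ref{app:tech}.

\section{Repeated Fevers: Parallels with Factor Analysis}\label{sec:parallels}

Suppose that malaria follows one seasonal curve and other fevers follow another, and that each child has a frailty for each. A child's vector of risks over time is then a point in a plane, with the two curves as unknown oblique axes. The trait contracts the cloud of points along the malaria axis. If it is pleiotropic, it also rescales the other axis. We see the cloud under each genotype, but never the same child under both. The task is to recover the two scale factors from the two clouds. We solve it when each axis is a subspace of unknown dimension and the amount of contraction varies between children. Table \ref{tab:assump} compares the assumptions with those of HS.

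\begin{table}[ht]
\centering
\caption{Assumptions of the two identification strategies.}\label{tab:assump}
\medskip
\begin{tabular}{p{4.2cm}p{3.6cm}p{6.6cm}}
\toprule
 & HS, Proposition 1 & This paper\\
\midrule
Vaccine and trait & as if randomized & as if randomized\\
Their interaction & none & unrestricted\\
Efficacy of the trait against other fevers & zero & less than against malaria\\
Variation in protection & unrestricted & unrelated to underlying risk\\
Repeated fevers & unrestricted & rank condition, limited serial dependence\\
Endpoint & linear & linear; arbitrary in Appendix \ref{app:time}\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients have precedents. \citet{hui1980} replace a gold standard by conditionally independent measurements in two populations. \citet{rigobon2003}, \citet{lewbel2012} and, in Mendelian randomization, \citet{tchetgen2021} replace an exclusion restriction by information in second moments. When protection is the same for all children, our second moments follow a special case of the PARAFAC2 model of \citet{harshman1972}, in which correlated factors are rescaled between groups. For two factors and nonnegative weights, \citet{tenberge1996} obtain uniqueness from three groups. We have only two groups, and we make up for this by using the means and the fact that there are only two scale factors. Recently, \citet{gu2026} separated invariant from varying factors across environments, assuming the two sets to be uncorrelated. That would be unrealistic here, since malaria and other infections share risk factors.

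\section{Vaccine Efficacy Without Independent Pathways: Incidence Rate Ratios}\label{sec:framework}

\subsection{Notation: Observed Data and Potential Outcomes}

Until \S\ref{sec:est} we work within one site, or any other baseline stratum. For each child we observe $O=(Z,G,Y)$. Here $Z\in\{0,1\}$ is the trial arm, $G\in\{0,1\}$ indicates the trait, and $Y$ is the vector of fever counts in $p$ periods. A period may be a single visit, in which case the count is binary. Following HS, the potential outcomes split as
\[
Y(z,g)=Y^m(z,g)+Y^{nm}(z,g).
\]
The second term counts the fevers that would have occurred without malaria parasites, and the first counts the malaria-attributable fevers. Both terms are nonnegative, and neither is observed. We assume finite second moments throughout.

\begin{assumption}[Factorial Design]\label{as:design}
There is no interference, $Y=Y(Z,G)$, the pair $(Z,G)$ is independent of the potential outcomes, and each of its four values has positive probability.
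\end{assumption}

This assumption, which HS also make, identifies the distribution of each $Y(z,g)$. Write $\mu_{zg}=\E[\1^TY(z,g)]$, define $\mu^m_{zg}$ and $\mu^{nm}_{zg}$ likewise, and put $\delta_z=\mu_{z0}-\mu_{z1}$. We take $\mu^m_{z0}$, $\mu^{nm}_{z0}$ and $\mu_{z1}$ to be positive.

\begin{definition}[Vaccine, Protective and Pleiotropic Efficacy]\label{def:eff}
These are, respectively,
\[
\tau(g)=1-\frac{\mu^m_{1g}}{\mu^m_{0g}},\qquad
\nu_z=1-\frac{\mu^m_{z1}}{\mu^m_{z0}},\qquad
\kappa_z=1-\frac{\mu^{nm}_{z1}}{\mu^{nm}_{z0}}.
\]
\end{definition}

HS assume that $\nu_0=\nu_1\neq0$ and $\kappa_0=\kappa_1=0$.

\subsection{What the Design Alone Identifies}

\begin{proposition}[Sharp Identification Region]\label{prop:region}
Suppose that Assumption \ref{as:design} holds. If $\nu_z\ne\kappa_z$, then
\begin{equation}\label{eq:mum}
\mu^m_{zg}=(1-g\nu_z)\,\frac{\delta_z-\kappa_z\mu_{z0}}{\nu_z-\kappa_z}.
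\end{equation}
Among values with $\kappa_z<\nu_z$, those compatible with the distribution of $O$ are exactly those satisfying
\begin{equation}\label{eq:region}
\kappa_z<\delta_z/\mu_{z0}<\nu_z\le1,\qquad z=0,1.
\end{equation}
\end{proposition}
\begin{proof}See Appendix \ref{app:region}.\end{proof}

Under the assumptions of HS, \eqref{eq:mum} gives their formula $\tau(g)=1-\delta_1/\delta_0$. Now suppose that $\delta_0,\delta_1>0$. If we keep $\kappa_z=0$ but allow interaction, $\mu^m_{z0}$ ranges over $[\delta_z,\mu_{z0})$, and the sharp region is
\begin{equation}\label{eq:bounds}
1-\mu_{10}/\delta_0<\tau(0)<1-\delta_1/\mu_{00}.
\end{equation}
Moreover, \eqref{eq:region} always contains a point with $\kappa_0=\kappa_1=0$ and $\nu_0=\nu_1<1$. The assumptions of HS therefore cannot be refuted by such data. Any weaker assumptions that still identify $\tau(g)$ must return $1-\delta_1/\delta_0$, which is wrong when $\kappa_z=0$ and $\nu_0\ne\nu_1$. To accommodate interaction, we must assume something that HS do not.

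\subsection{Repeated Fevers: Assumptions and Identification}

\subsubsection{Modeling a Child's Risk}

We now fix an arm and drop $z$ from the notation. Every object introduced below may differ between arms. Let $W$ be an unobserved description of the child, of any dimension, and put
\[
M=\E[Y^m(0)\mid W],\qquad B=\E[Y^{nm}(0)\mid W],\qquad \Lambda_g=\E[Y(g)\mid W].
\]
Thus $M$ and $B$ are the child's malaria and background risks without the trait, and $\Lambda_0=M+B$. Let
\[
m_g=\E[\Lambda_g]=\E[Y(g)],\qquad C_g=\E[\Lambda_g\Lambda_g^T].
\]
These second moments are not centered. A superscript $+$ denotes the Moore--Penrose inverse.

\begin{assumption}[Limited Serial Dependence]\label{as:serial}
A specified one of the following holds for $g=0,1$.

(a) $\cov\{Y(g)\mid W\}=\diag(\Lambda_g)$.

(b) For a known $\ell\ge0$, $Y_s(g)$ and $Y_t(g)$ are uncorrelated given $W$ when $|s-t|>\ell$. When $|s-t|\le\ell$, there are sets of periods $I$ and $I'$, more than $\ell$ away from each other and from $\{s,t\}$, such that the submatrix $(C_g)_{II'}$ has the same rank as $C_g$.
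\end{assumption}

The only role of this assumption is to identify $C_g$. Version (a) holds for conditionally independent Poisson counts, as in frailty models for recurrent events. Version (b) adapts the row deletion condition of \citet{anderson1956} and suits long follow-ups. It allows binary visits and arbitrary short-range dependence, such as that caused by treating a fever.

\begin{assumption}[Protection Unrelated to Risk]\label{as:gene}
There are a scalar function $\xi$ of $W$ and constants $\nu,\kappa,q$ with $\max(0,\kappa)<\nu<1/q$ such that
\begin{gather*}
\E[Y^m(1)\mid W]=(1-\nu\xi)M,\qquad \E[Y^{nm}(1)\mid W]=(1-\kappa\xi)B,\\
\E[\xi\mid M,B]=1,\qquad \E[\xi^2\mid M,B]=q.
\end{gather*}
\end{assumption}

The constants $\nu$ and $\kappa$ agree with Definition \ref{def:eff}. The variable $\xi$ measures how strongly the trait acts in a given child. Its distribution is unknown, and so is $q\ge1$. The assumption covers constant efficacies, as well as malaria efficacies drawn independently of risk, as in the simulations of HS. The inequality $\kappa<\nu$ tells us which kind of fever is malaria. The inequality $\nu<1/q$ holds whenever the individual efficacy $\nu\xi$ lies in $[0,1]$ and is not all-or-nothing, because then $\E[(\nu\xi)^2]<\E[\nu\xi]$.

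Let $\cS_m$ and $\cS_b$ be the smallest subspaces of $\mathbb R^p$ that almost surely contain $M$ and $B$. Their dimensions $k\geq1$ and $l\ge1$ are unknown.

\begin{assumption}[Distinct Risk Patterns]\label{as:rank}
$\rank C_0=k+l$.
\end{assumption}

We always have $\rank C_0\le k+l$. Equality says that the two subspaces meet only at zero and that no nonzero linear function of $M$ is exactly a linear function of $B$. The simplest example is the \emph{two-frailty model}
\[
M=V^mu,\qquad B=V^{nm}v,\qquad \E[V^m]=\E[V^{nm}]=1,
\]
with unknown seasonal curves $u$ and $v$. Here the assumption says only that the curves are not proportional and that the frailties are not identical. Two periods, such as a wet and a dry season, can be enough.

\subsubsection{Recovering Efficacy from Two Moments}

One configuration must be set aside. Let $R=\E[MB^T]\,\E[BB^T]^+B$ be the least squares regression of $M$ on $B$, without an intercept.

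\begin{definition}[Degenerate Arm]\label{def:degen}
The arm is \emph{degenerate} if $\kappa=0$, $\E[R]=\E[M]$, and $\E[RR^T]$ is a multiple of $\E[MM^T]$.
\end{definition}

In the two-frailty model, this means that $\kappa=0$ and $\cov(V^m,V^{nm})=\var(V^{nm})$. The second equality holds, for instance, if all children have the same background risk.

The following quantities depend only on $(m_0,m_1,C_0,C_1)$. Let $\cS$ be the range of $C_0$, and put
\begin{gather*}
m(s)=(1-s)m_0+sm_1,\qquad C(s)=(1-s)C_0+sC_1,\\
a=C_0^+m_0,\qquad e=m_1-C_1a.
\end{gather*}
Let $x_1\ge\dots\ge x_d$ be the positive eigenvalues of $(C_0-C_1)C_0^+$. Let $y_1\le y_2\le\cdots$ be its negative eigenvalues, followed by zeros. Eigenvalues are listed with multiplicity.

\begin{proposition}[Identification Under Interaction and Pleiotropy]\label{prop:main}
Suppose that Assumptions \ref{as:design}--\ref{as:rank} hold. Then $(m_0,m_1,C_0,C_1)$ is identified, and the following statements hold.

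(i) The arm is degenerate if and only if $e=0$ and $x_1=x_d$.

(ii) If the arm is not degenerate, then $q$, $\nu$ and $\kappa$ are identified. When $e\ne0$, $q$ is the only solution of
\begin{equation}\label{eq:q1}
s\,e^TC(s)^+e=a^T(m_0-m_1-e)
\end{equation}
among the $s$ for which $C(s)$ is positive definite on $\cS$. When $e=0$,
\begin{equation}\label{eq:q2}
q=\frac{(x_1+y_1)-(x_d+y_d)}{x_1y_1-x_dy_d}.
\end{equation}
Let $\lambda_{\max}$ and $\lambda_{\min}$ be the extreme eigenvalues of $A=C(q)C_0^+$ on $\cS$, and put
\begin{equation}\label{eq:pisigma}
\pi=\sqrt{\lambda_{\max}\lambda_{\min}},\qquad
\sigma=\frac{m_0^T\{C_0^++\pi C(q)^+\}\,m(q)}{m_0^TC_0^+m_0}.
\end{equation}
The polynomial $t^2-\sigma t+\pi$ has real roots $\theta<\gamma$, and
\begin{equation}\label{eq:nukappa}
\nu=(1-\theta)/q,\qquad \kappa=(1-\gamma)/q.
\end{equation}
Consequently, if both arms satisfy the assumptions and neither is degenerate, vaccine efficacy is identified in each genotype:
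\begin{equation}\label{eq:tau}
\tau(g)=1-\frac{1-g\nu_1}{1-g\nu_0}\cdot\frac{\nu_0-\kappa_0}{\nu_1-\kappa_1}\cdot\frac{\delta_1-\kappa_1\mu_{10}}{\delta_0-\kappa_0\mu_{00}}.
\end{equation}

(iii) Suppose that the arm is degenerate and that the entries of $M$ and $B$ lie in a compact subset of $(0,\infty)$. Then another model satisfying Assumptions \ref{as:design}--\ref{as:rank} has the same $(m_0,m_1,C_0,C_1)$ but different values of $\nu$ and $\E[\1^TM]$.
\end{proposition}
\begin{proof}See Appendices \ref{app:lemmas} and \ref{app:main}.\end{proof}

The proof extrapolates along the line through the moments of the two genotypes. At $s=q$, the extrapolated moments are those that a trait with \emph{constant} efficacies $q\nu$ and $q\kappa$ would produce. Such a trait acts by an invertible linear map, which leaves $m(s)^TC(s)^+m(s)$ at its initial value. When $e\ne0$ this function of $s$ is strictly convex, so it returns to that value only once. This locates $q$. The product and sum of the two eigenvalues of the map are then given by \eqref{eq:pisigma}, whatever the correlation between the two risks.

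\subsubsection{Remarks}

\begin{remark}
Neither Assumption \ref{as:gene} nor Assumption \ref{as:rank} can simply be deleted. Take $\kappa=0$ and $\xi\equiv1$. Without Assumption \ref{as:rank}, we may replace $(M,B,\nu)$ by $(cM,\,B+(1-c)M,\,\nu/c)$ for any $c\in(\nu,1)$. Without Assumption \ref{as:gene}, we may move $\epsilon(\1^TB)\E[M]$ from the background risk to the malaria risk of both genotypes. For small $\epsilon>0$ this preserves Assumption \ref{as:rank}, and it preserves nonnegativity if the entries of $B$ lie in a compact subset of $(0,\infty)$. Each change alters the incidence of malaria but not $\Lambda_0$ or $\Lambda_1$.
\end{remark}

\begin{remark}
The proposition applies to any randomized binary factor. If the vaccine itself satisfies Assumptions \ref{as:serial}--\ref{as:rank} with $Z$ in place of $G$, and the comparison is not degenerate, then \eqref{eq:nukappa} returns its efficacies against malaria and against other fevers. No genotyping is then needed. The value of a Mendelian factor is that it leaves the action of the vaccine unrestricted.
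\end{remark}

\subsection{Plug-in Estimation and Inference}\label{sec:est}

Consider a trial of $n$ children, sampled independently at a fixed number of sites. All parameters may vary by site. As in HS, the target population weights the sites equally.

\begin{algorithm}[Estimation of $\tau(g)$]\label{alg}
Carry out steps 1--4 in each site and arm. Return zero if any step is undefined.
\begin{enumerate}
\item For each genotype, let $\hat m_g$ and $\hat C_g$ be the averages of $Y$ and of $YY^T-\diag(Y)$.
\item Let the columns of $\hat Q$ be orthonormal eigenvectors of $\hat C_0$ for all eigenvalues above $n^{-1/4}$. In steps 3 and 4, use $\hat Q^T\hat m_g$ and $\hat Q^T\hat C_g\hat Q$ in place of $m_g$ and $C_g$.
\item Solve \eqref{eq:q1} for $\hat q$ and form $\hat A$.
\item Estimate $\lambda_{\max}$ by the average of the eigenvalues of $\hat A$ within $n^{-1/4}$ of the largest, and $\lambda_{\min}$ similarly. Compute $\hat\nu$ and $\hat\kappa$ from \eqref{eq:pisigma} and \eqref{eq:nukappa}.
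\item Substitute these estimates and the mean total counts into \eqref{eq:mum}. Average over sites to get $\hat\mu^m_{zg}$, and set $\hat\tau(g)=1-\hat\mu^m_{1g}/\hat\mu^m_{0g}$.
\end{enumerate}
\end{algorithm}

\begin{proposition}[Consistency and Asymptotic Normality]\label{prop:est}
Suppose that Assumptions \ref{as:design}, \ref{as:serial}(a), \ref{as:gene} and \ref{as:rank} hold in every site and arm, with $e\neq0$ and $\E\|Y\|^4<\infty$. Suppose also that each site's share of the sample has a positive limit. Then the errors of $\hat\tau(0)$, $\hat\tau(1)$ and all the $\hat\nu_z$ and $\hat\kappa_z$, multiplied by $\sqrt n$, converge jointly to a centered normal distribution. The delta method, with the selected ranks and multiplicities held fixed, estimates its covariance matrix consistently.
\end{proposition}
\begin{proof}See Appendix \ref{app:est}.\end{proof}

In particular, Wald tests of $\nu_0=\nu_1$ and of $\kappa_z=0$ are asymptotically valid whenever the corresponding limiting variance is positive. HS suggested developing falsification tests from several Mendelian factors. In the present model one factor suffices.

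\subsection{Worked Example: Comparison to the Original MFD Formula}

Take the two-frailty model with $p=2$, independent standard exponential frailties, and $\kappa_z=0$. Under placebo let $u=(0.6,0.2)^T$, $v=(0.1,0.1)^T$, $\nu_0=1/2$ and $q=3/2$. Under vaccination halve $u$, keep $v$, and let $\nu_1=1/4$ and $q=1$. The trait thus adds less protection in vaccinated children, as it might with a blood-stage vaccine.

The true efficacies are $\tau(0)=0.50$ and $\tau(1)=0.25$. The original formula gives $1-0.1/0.4=0.75$, which exceeds both. The region \eqref{eq:bounds} is $(-0.5,\,0.9)$.

The scalars in Proposition \ref{prop:main} do not depend on the basis, so we may compute them in the basis $(u,v)$. Under placebo,
\[
m_0=\begin{pmatrix}1\\1\end{pmatrix},\quad
m_1=\begin{pmatrix}1/2\\1\end{pmatrix},\quad
C_0=\begin{pmatrix}2&1\\1&2\end{pmatrix},\quad
C_1=\begin{pmatrix}3/4&1/2\\1/2&2\end{pmatrix},\quad
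e=\begin{pmatrix}1/12\\1/6\end{pmatrix}.
\]
Both sides of \eqref{eq:q1} equal $1/12$ at $s=3/2$. Then $\pi=1/4$ and $\sigma=5/4$, so that $\nu_0=1/2$ and $\kappa_0=0$. In the vaccine arm both sides equal $1/72$ at $s=1$. Then $\pi=3/4$ and $\sigma=7/4$, so that $\nu_1=1/4$ and $\kappa_1=0$. Equation \eqref{eq:tau} returns $0.50$ and $0.25$.

\section{Discussion}

Total fever counts supply one contrast per arm, and the original MFD needs the absence of interaction and pleiotropy to turn two such contrasts into an efficacy. Repeated fevers contain enough further information to measure both. This brings blood-stage vaccines within reach of the design, and it lets either set of assumptions serve as a check on conclusions drawn from the other.

The approach has limits. It needs recurrent outcomes in at least two periods, so it does not apply to death. The moment argument needs the efficacy of the trait to be stable over the periods analyzed. Our normal approximation is pointwise, and we expect it to be poor when $e$ is small or the seasonal patterns are nearly proportional. We have not studied finite-sample performance. Where the assumptions of HS are credible, their simpler estimator may well be more precise. Confidence sets that remain valid near degeneracy would be a useful next step.

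\newpage
\begin{center}{\Large\bf Supplemental Materials}\end{center}
\appendix

\section{Time to First Malaria Fever: Identification of Nonlinear Endpoints}\label{app:time}

HS identify a hazard ratio for malaria fevers in the absence of competing infections. They need only the time to the first fever of any cause, but they assume conditionally independent causes with a common baseline hazard. With the full fever record and distinct seasonal patterns, we can instead identify the distribution of $Y^m(g)$ itself. We continue to work within one arm.

\begin{assumption}[Conditionally Poisson Counts]\label{as:poisson}
For each $g$, the $2p$ entries of $Y^m(g)$ and $Y^{nm}(g)$ are independent Poisson variables given $W$.
\end{assumption}

This implies Assumption \ref{as:serial}(a). The two kinds of fever may still be dependent through $W$.

\subsection{General Risk Patterns}

\begin{proposition}[Identification of All Endpoints]\label{prop:all}
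Suppose that Assumptions \ref{as:design} and \ref{as:gene}--\ref{as:poisson} hold and that the arm is not degenerate. Let $H=A+\pi^2A^{-1}$ on $\cS$. Suppose that every eigenvalue of $H$ above $\theta^2+\gamma^2$ has multiplicity two, and that $m_0$ has a nonzero component in the corresponding eigenspace. This is automatic if $k=1$ or $l=1$. Then the projection $\Pi$ onto $\cS_m$ along $\cS_b$ and the distributions of $Y^m(0)$ and $Y^m(1)$ are identified.

In particular, let $h$ satisfy $h^Tx=\sum_{s\le t}(\Pi x)_s$ for all $x\in\cS$. If $\Lambda_g$ is bounded, then
\begin{equation}\label{eq:surv}
\mathbb P\{Y_1^m(g)=\dots=Y^m_t(g)=0\}=\E\Big[\prod_{s=1}^p(1-h_s)^{Y_s}\,\Big|\,Z=z,\,G=g\Big].
\end{equation}
\end{proposition}
\begin{proof}See Appendix \ref{app:all}.\end{proof}

The condition on $H$ concerns only the observed distribution. Applying the result in both arms identifies vaccine efficacy for any endpoint $f(Y^m)$ with finite positive means.

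\subsection{Proportional Malaria Rates: Protection That Depends on Risk}

When malaria has a single seasonal curve and there is no pleiotropy, Assumption \ref{as:gene} can be weakened considerably. Protection may be all-or-nothing and may depend on the child's malaria frailty. We need only that the fraction of malaria fevers prevented does not vary with \emph{background} risk.

\begin{proposition}[Identification Under Proportional Rates]\label{prop:prop}
Suppose that Assumptions \ref{as:design} and \ref{as:poisson} hold. Suppose also that, for $g=0,1$,
\[
\E[Y^m(g)\mid W]=V(g)u,\qquad \E[Y^{nm}(g)\mid W]=B,
\]
where $u\notin\cS_b$ is a fixed nonnegative unit vector, and that $\E[V(1)\mid B]=(1-\nu)\E[V(0)\mid B]$ with $0<\nu\le1$.

(i) If $\E[V(0)\mid B]$ is not of the form $c^TB$, then $\nu$ and the distributions of $Y^m(0)$ and $Y^m(1)$ are identified.

(ii) If it is of that form and the entries of $B$ lie in a compact subset of $(0,\infty)$, then the distribution of $O$ identifies neither $\nu$ nor $\E[\1^TY^m(0)]$.
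\end{proposition}
\begin{proof}See Appendix \ref{app:prop}.\end{proof}

\section{Technical Appendices}\label{app:tech}

\subsection{Proof of Proposition \ref{prop:region}}\label{app:region}

By definition,
\[
\mu_{z0}=\mu^m_{z0}+\mu^{nm}_{z0},\qquad \delta_z=\nu_z\mu^m_{z0}+\kappa_z\mu^{nm}_{z0}.
\]
Solving these equations gives \eqref{eq:mum}. They also show that $\delta_z/\mu_{z0}$ is a convex combination of $\kappa_z$ and $\nu_z$ with positive weights. Since $\mu^m_{z1}\ge0$, \eqref{eq:region} is necessary.

Conversely, take values satisfying \eqref{eq:region} and define $\mu^m_{zg}$ by \eqref{eq:mum}. Then $0<\mu^m_{z0}<\mu_{z0}$, $\mu^m_{z1}\ge0$, and
\[
\mu_{z1}-\mu^m_{z1}=(1-\kappa_z)(\mu_{z0}-\mu^m_{z0})>0.
\]
Draw each $Y(z,g)$ from its observed distribution, independently of $(Z,G)$. Using an independent coin, attribute all its fevers to malaria with probability $\mu^m_{zg}/\mu_{zg}$, and none otherwise. This reproduces the distribution of $O$ and has the required efficacies. \qed

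\subsection{Three Lemmas}\label{app:lemmas}

\begin{lemma}\label{lem:moments}
Under Assumptions \ref{as:design} and \ref{as:serial}, $m_g$ and $C_g$ are identified.
\end{lemma}
\begin{proof}
We have $m_g=\E[Y(g)]$. Under (a), $C_g=\E[Y(g)Y(g)^T-\diag Y(g)]$.

Under (b), write $C=C_g$. Then $C_{st}=\E[Y_s(g)Y_t(g)]$ for $|s-t|>\ell$. For any other pair $(s,t)$, choose sets $I,I'$ that obey the distance constraints and maximize the rank of the observed matrix $C_{II'}$. By assumption this rank is $\rank C$. Write $C=LL^T$ with $L$ of full column rank. The row submatrices $L_I$ and $L_{I'}$ then have full column rank, so
\[
C_{sI'}C_{II'}^+C_{It}=L_sL_{I'}^T(L_{I'}^T)^+L_I^+L_IL_t^T=L_sL_t^T=C_{st}.
\]
Every entry on the left is observed.
\end{proof}

For the next two lemmas, suppose that Assumptions \ref{as:gene} and \ref{as:rank} hold. Since $\cS\subseteq\cS_m+\cS_b$ and $\dim\cS=k+l$, we have $\cS=\cS_m\oplus\cS_b$. Both $\Lambda_0$ and $\Lambda_1$ lie in $\cS$. We regard all matrices as operators on $\cS$ and take inverses and transposes there. In the proofs we \emph{define}
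\[
\theta=1-q\nu,\qquad\gamma=1-q\kappa,\qquad\pi=\theta\gamma,\qquad\sigma=\theta+\gamma,
\]
and show that these agree with the formulas in Proposition \ref{prop:main}. Note that $0<\theta<\min(1,\gamma)$. Let $T$ be the operator that multiplies $\cS_m$ by $\theta$ and $\cS_b$ by $\gamma$.

\begin{lemma}\label{lem:extrap}
$m(q)=Tm_0$ and $C(q)=TC_0T^T$.
\end{lemma}
\begin{proof}
Put $D=\nu M+\kappa B$, so that $\Lambda_1=\Lambda_0-\xi D$. Conditioning on $(M,B)$ gives
\[
m_1-m_0=-\E[D],\qquad C_1-C_0=-\E[D\Lambda_0^T+\Lambda_0D^T]+q\,\E[DD^T].
\]
Multiply by $q$ and add $m_0$ and $C_0$, respectively. The results are the first two moments of $\Lambda_0-qD=\theta M+\gamma B=T\Lambda_0$.
\end{proof}

The next lemma applies the canonical correlation decomposition of \citet{hotelling1936}; compare the two-subspace theory of \citet{halmos1969}.

\begin{lemma}\label{lem:blocks}
There are bases $u_1,\dots,u_k$ of $\cS_m$ and $v_1,\dots,v_l$ of $\cS_b$ such that $M=\sum_j\alpha_ju_j$ and $B=\sum_j\beta_jv_j$, with the following properties.

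(i) The $\alpha_j$ are orthonormal in $L^2$, as are the $\beta_j$, and $\E[\alpha_i\beta_j]=0$ for $i\ne j$. Put $\rho_j=\E[\alpha_j\beta_j]$ for $j\le\min(k,l)$ and $\rho_j=0$ otherwise. Then $1>\rho_1\ge\rho_2\ge\dots\ge0$.

(ii) For $j\le\min(k,l)$, $A$ preserves the plane $\mathcal E_j$ spanned by $u_j$ and $v_j$. On this plane it has determinant $\pi^2$ and trace
\begin{equation}\label{eq:trace}
\theta^2+\gamma^2+(\gamma-\theta)^2\frac{\rho_j^2}{1-\rho_j^2}.
\end{equation}
It multiplies each remaining $u_j$ by $\theta^2$ and each remaining $v_j$ by $\gamma^2$.
\end{lemma}
\begin{proof}
By minimality of $\cS_m$ and $\cS_b$, the coordinates of $M$ in any basis have a nonsingular second moment matrix, and so do those of $B$. Orthonormalize each set of coordinates. Then rotate them using a singular value decomposition of their cross moments.

Let $F=(u_1,\dots,u_k,v_1,\dots,v_l)$, and let $\Phi$ be the second moment matrix of $(\alpha,\beta)$. Then $C_0=F\Phi F^T$. By Assumption \ref{as:rank}, $\Phi$ is nonsingular, so $\rho_1<1$. This proves (i).

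Let $\Gamma=\diag(\theta I_k,\gamma I_l)$. By Lemma \ref{lem:extrap}, $C(q)=F\Gamma\Phi\Gamma F^T$, so the matrix of $A$ in the basis $F$ is $\Gamma\Phi\Gamma\Phi^{-1}$. After reordering the basis this matrix is block diagonal. Its one-dimensional blocks are as stated, and its block on $\mathcal E_j$ is
\[
\frac1{1-\rho_j^2}\begin{pmatrix}\theta^2&\pi\rho_j\\\pi\rho_j&\gamma^2\end{pmatrix}\begin{pmatrix}1&-\rho_j\\-\rho_j&1\end{pmatrix}.
\]
The determinant is $\pi^2$. The trace is $(\theta^2+\gamma^2-2\pi\rho_j^2)/(1-\rho_j^2)$, which equals \eqref{eq:trace}.
\end{proof}

For every $j$, let $\lambda_j^-<\lambda_j^+$ be the two numbers with product $\pi^2$ and sum \eqref{eq:trace}. Then
\begin{equation}\label{eq:pairs}
0<\lambda_j^-\le\theta^2<\gamma^2\le\lambda_j^+,
\end{equation}
with equalities exactly when $\rho_j=0$. Moreover, $\lambda_j^-$ is strictly decreasing and $\lambda_j^+$ strictly increasing as a function of $\rho_j$.

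\subsection{Proof of Proposition \ref{prop:main}}\label{app:main}

Lemma \ref{lem:moments} identifies the moments.

\medskip\noindent\emph{Step 1: finding $q$ when $e\ne0$.}
The $s$ for which $C(s)$ is positive definite form an open interval. It contains $0$ and, by Lemma \ref{lem:extrap}, $q$. On this interval put $\varphi(s)=m(s)^TC(s)^{-1}m(s)$. Since $T$ is invertible, Lemma \ref{lem:extrap} gives $\varphi(q)=\varphi(0)$. The definitions of $a$ and $e$ give
\begin{equation}\label{eq:ms}
m(s)=C(s)a+se.
\end{equation}
Therefore
\begin{align*}
\varphi(s)&=a^Tm(s)+s\,a^Te+s^2e^TC(s)^{-1}e\\
&=\varphi(0)+s\left\{s\,e^TC(s)^{-1}e-a^T(m_0-m_1-e)\right\}.
\end{align*}
As $q\ge1$, it follows that $q$ solves \eqref{eq:q1}. The derivative of the left side of \eqref{eq:q1} is
\begin{equation}\label{eq:deriv}
e^TC(s)^{-1}\{C(s)-s(C_1-C_0)\}C(s)^{-1}e=e^TC(s)^{-1}C_0C(s)^{-1}e>0,
\end{equation}
so the solution is unique.

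\medskip\noindent\emph{Step 2: the meaning of $e=0$.}
By \eqref{eq:ms} and Lemma \ref{lem:extrap}, $qe=TC_0(a-T^Ta)$. Hence $e=0$ if and only if $T^Ta=a$. This says that $(\theta-1)a^Tx=0$ for $x\in\cS_m$ and $(\gamma-1)a^Tx=0$ for $x\in\cS_b$. Now $\theta<1$, and $a$ is a nonzero element of $\cS$ because $m_0\neq0$. Thus $e=0$ if and only if $a\perp\cS_m$ and $\kappa=0$.

We have $\E[\Lambda_0\Lambda_0^T]a=\E[\Lambda_0]$. The residual $M-R$ is a linear function of $\Lambda_0$, and it is orthogonal in $L^2$ to the entries of $B$. Since $R=\sum_{j\le\min(k,l)}\rho_j\beta_ju_j$,
\[
\E[M-R]=\E[(M-R)\Lambda_0^T]\,a=\E[(M-R)M^T]\,a=\sum_{j\le k}(1-\rho_j^2)(u_j^Ta)\,u_j.
\]
So $a\perp\cS_m$ if and only if $\E[R]=\E[M]$. Also, $\E[RR^T]=\sum_{j\le k}\rho_j^2u_ju_j^T$ is a multiple of $\E[MM^T]=\sum_{j\le k}u_ju_j^T$ if and only if $\rho_1=\rho_k$. The arm is therefore degenerate exactly when $e=0$ and $\rho_1=\rho_k$.

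\medskip\noindent\emph{Step 3: finding $q$ when $e=0$.}
Now $\gamma=1$. Since $(C_0-C_1)C_0^{-1}=(I-A)/q$, Lemma \ref{lem:blocks} and \eqref{eq:pairs} show that $d=k$ and
\[
x_j=(1-\lambda_j^-)/q,\qquad y_j=(1-\lambda_j^+)/q,\qquad j\le k.
\]
In particular, $x_1=x_d$ if and only if $\rho_1=\rho_k$. Together with Step 2, this proves (i).

Since $(1-qx_j)(1-qy_j)=\pi^2$, the number $x_j+y_j-qx_jy_j$ does not depend on $j$. If $\rho_1>\rho_k$, then $x_1>x_k>0$ and $y_1<y_k\le0$, so $x_1y_1<x_ky_k$. Comparing $j=1$ with $j=k$ gives \eqref{eq:q2}.

\medskip\noindent\emph{Step 4: finding $\nu$ and $\kappa$.}
By Lemma \ref{lem:blocks} and \eqref{eq:pairs}, the extreme eigenvalues of $A$ are $\lambda_1^-$ and $\lambda_1^+$. Their product is $\pi^2$, which gives the first formula in \eqref{eq:pisigma}.

The identity $T+\pi T^{-1}=\sigma I$ holds on $\cS_m$ and on $\cS_b$, and hence on $\cS$. Lemma \ref{lem:extrap} gives $T^{-1}=C_0T^TC(q)^{-1}$. Therefore
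\[
\sigma\,a^Tm_0=a^TTm_0+\pi\,a^TT^{-1}m_0=a^Tm(q)+\pi\,m(q)^TC(q)^{-1}m_0.
\]
As $a^Tm_0>0$, this is the second formula in \eqref{eq:pisigma}. The sum and product determine $\theta<\gamma$, and \eqref{eq:nukappa} follows. Every formula and case distinction above depends only on the identified moments. Any other model with these moments thus has the same $q$, $\nu$ and $\kappa$. Equation \eqref{eq:tau} follows from \eqref{eq:mum}. This proves (ii).

\medskip\noindent\emph{Step 5: the degenerate case.}
Write $C_M=\E[MM^T]$ and $\rho=\rho_1=\rho_k<1$. Then
\[
\E[R]=\E[M],\qquad \E[RB^T]=\E[MB^T],\qquad \E[RM^T]=\E[RR^T]=\rho^2C_M.
\]
For small $c<0$ put
\[
\tilde M=M+cR,\qquad \tilde B=B-cR,\qquad \tilde\nu=\frac{\nu}{1+c},\qquad\tilde\kappa=0.
\]
By the compactness hypothesis, $\tilde M$ and $\tilde B$ are positive. Their sum is still $\Lambda_0$. We have $\tilde M\in\cS_m$, and $\tilde B$ is a linear function of $B$, so the new dimensions are at most $k$ and $l$. They sum to at least $\rank C_0=k+l$, so Assumption \ref{as:rank} holds. Moreover,
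\begin{gather*}
\E[\tilde M]=(1+c)\E[M],\qquad \E[\tilde M\tilde M^T]=\{1+(2c+c^2)\rho^2\}C_M,\\
\E[\tilde M\Lambda_0^T]=(1+c\rho^2)C_M+(1+c)\E[MB^T].
\end{gather*}
Insert these into the expressions for $m_1-m_0$ and $C_1-C_0$ in the proof of Lemma \ref{lem:extrap}. The mean $m_1$ and the terms in $\E[MB^T]$ are unchanged. The coefficient of $C_M$ is unchanged provided that
\[
2\tilde\nu(1+c\rho^2)-\tilde q\tilde\nu^2\{1+(2c+c^2)\rho^2\}=2\nu-q\nu^2,
\]
that is,
\[
\tilde q=\frac{q(1+c)^2-2c(1+c)(1-\rho^2)/\nu}{1+(2c+c^2)\rho^2}.
\]
At $c=0$ this equals $q$ and has derivative $2(1-\rho^2)(q-1/\nu)<0$. For small $c<0$ we thus have $\tilde q>1$ and $\tilde q\tilde\nu<1$. Let $\tilde\xi$, independently of $W$, equal $\tilde q$ with probability $1/\tilde q$ and zero otherwise. Generate conditionally independent Poisson counts given $(W,\tilde\xi)$, with the means prescribed by Assumption \ref{as:gene}. Assumption \ref{as:serial} continues to hold, since the rank condition in its version (b) depends only on $C_g$. This is the model required in (iii). \qed

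\subsection{Proof of Proposition \ref{prop:est}}\label{app:est}

Collect the averages from step 1 of Algorithm \ref{alg} into a vector $\hat\zeta$ with limit $\zeta$. By the central limit theorem, $\sqrt n(\hat\zeta-\zeta)\to N(0,\Sigma)$ in distribution. The matrix $\Sigma$ is block diagonal over sites, arms and genotypes. It is consistently estimated by the within-cell sample covariances divided by the cell proportions.

Let $\Psi$ be the map defined by the algorithm when, in each site and arm, the rank $r$ of $C_0$ and the multiplicities of $\lambda_{\max}$ and $\lambda_{\min}$ are fixed at their true values. By Proposition \ref{prop:main}, $\Psi(\zeta)$ is the true parameter. We check that $\Psi$ is smooth near $\zeta$.

The projection $\hat P$ onto the top $r$ eigenvectors of $\hat C_0$ is smooth, because the $r$th eigenvalue of $C_0$ is separated from any remaining ones. Steps 3 and 4 do not depend on the orthonormal basis chosen for its range. We may therefore take the smooth choice $\hat Q=\hat PQ(Q^T\hat PQ)^{-1/2}$, where $Q$ is an orthonormal basis of $\cS$. By \eqref{eq:deriv} and the implicit function theorem, the sample version of \eqref{eq:q1} has a smooth solution near $q$. The sample version of \eqref{eq:deriv} shows that it is the only solution.

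The matrix $\hat A$ is similar to the symmetric matrix $\hat C_0^{-1/2}\hat C(\hat q)\hat C_0^{-1/2}$, formed from the reduced moments. The average of an isolated group of eigenvalues of a symmetric matrix is a smooth function of the matrix. Finally, the roots $\theta$ and $\gamma$ are distinct, and all the remaining denominators are positive. So $\Psi$ is smooth.

By Weyl's inequality, the eigenvalues of $\hat C_0$ are within $O_P(n^{-1/2})$ of their limits. Step 2 thus selects the rank $r$ with probability tending to one. On that event the same bound holds for $\hat A$, and step 4 selects the true multiplicities with probability tending to one. Hence the estimator equals $\Psi(\hat\zeta)$ with probability tending to one. The delta method gives the normal limit, with covariance $\nabla\Psi(\zeta)\,\Sigma\,\nabla\Psi(\zeta)^T$. Continuity of $\nabla\Psi$ gives consistency of the plug-in covariance. \qed

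\subsection{Proof of Proposition \ref{prop:all}}\label{app:all}

By Proposition \ref{prop:main}, $q$, $\theta$, $\gamma$, $A$ and $H$ are identified. So are
\[
\E[M]=\frac{\gamma m_0-m(q)}{\gamma-\theta}\qquad\text{and}\qquad\E[B]=m_0-\E[M].
\]
By Lemma \ref{lem:blocks} and the Cayley--Hamilton theorem, $H$ multiplies $\mathcal E_j$ by the number \eqref{eq:trace}. It multiplies the remaining basis vectors by $\theta^2+\gamma^2$. The hypothesis on $H$ therefore says that the positive $\rho_j$ are distinct and that $(\E[\alpha_j],\E[\beta_j])\ne(0,0)$ for each of them. If $k=1$ or $l=1$, there is only one plane, and the hypothesis follows from $\E[M]\ne0$ or $\E[B]\neq0$, respectively.

By \eqref{eq:pairs}, the $u_j$ with $\rho_j=0$ span the kernel of $A-\theta^2I$. Likewise, the $v_j$ with $\rho_j=0$ span the kernel of $A-\gamma^2I$. Both kernels are identified.

Each plane $\mathcal E_j$ with $\rho_j>0$ is an eigenspace of $H$, and so is identified. In the eigenspace decomposition of $H$, the components of $\E[M]$ and $\E[B]$ in this plane are $\E[\alpha_j]u_j$ and $\E[\beta_j]v_j$. At least one is nonzero, which identifies the line through $u_j$ or the line through $v_j$. Next,
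\[
C(q)-\pi C_0=F\diag\{(\theta^2-\pi)I_k,\,(\gamma^2-\pi)I_l\}F^T.
\]
The bilinear form $x^T\{C(q)-\pi C_0\}^{-1}y$ is therefore diagonal and nonsingular in the basis $F$. Within $\mathcal E_j$, each of the two lines is the orthogonal complement of the other under this identified form. Both lines are thus identified, and so are $\cS_m$, $\cS_b$ and $\Pi$.

By Assumption \ref{as:poisson}, for $h\in[0,1]^p$,
\begin{equation}\label{eq:laplace}
\E\Big[\prod_s(1-h_s)^{Y_s(g)}\Big]=\E[\exp(-h^T\Lambda_g)].
\end{equation}
The Laplace transform of a nonnegative random vector on this cube determines its distribution. The distribution of $\Lambda_g$ is therefore identified. Given $W$, the vector $Y^m(g)$ has independent Poisson entries with mean $\Pi\Lambda_g$, so its distribution is identified too. If $\Lambda_g$ is bounded, both sides of \eqref{eq:laplace} converge absolutely and agree for every real $h$. This gives \eqref{eq:surv}. \qed

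\subsection{Proof of Proposition \ref{prop:prop}}\label{app:prop}

By \eqref{eq:laplace}, the distribution of $\Lambda_g=V(g)u+B$ is identified. So is $u$, because $m_0-m_1=\nu\E[V(0)]u$ is a positive multiple of it. Put
\[
B^\perp=(I-uu^T)B=(I-uu^T)\Lambda_g.
\]
Since $u\notin\cS_b$, the map $I-uu^T$ is injective on $\cS_b$. Hence $B$ and $B^\perp$ are linear functions of each other, and $u^TB=b^TB^\perp$ for some fixed vector $b$. Write $\psi(B^\perp)=\E[V(0)\mid B]$. The regression functions
\[
r_g(B^\perp)=\E[u^T\Lambda_g\mid B^\perp]=(1-g\nu)\psi(B^\perp)+b^TB^\perp,\qquad g=0,1,
\]
are identified almost surely. For $t>0$,
\begin{equation}\label{eq:linear}
r_0-(r_0-r_1)/t=(1-\nu/t)\,\psi(B^\perp)+b^TB^\perp.
\end{equation}

(i) If $\psi$ is not linear, then $t=\nu$ is the only value for which \eqref{eq:linear} is almost surely linear in $B^\perp$. In any other model with the same observed distribution, that model's value of $\nu$ makes the same left side linear. So $\nu$ is identified, and \eqref{eq:linear} then identifies the function $b^TB^\perp$. Thus $V(g)=u^T\Lambda_g-b^TB^\perp$ is a known function of $\Lambda_g$. This identifies its distribution and that of $Y^m(g)$.

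(ii) Suppose that $\psi$ is linear. It is then bounded. For small $\epsilon>0$ put
\[
\tilde V(g)=V(g)+\epsilon\psi(B^\perp),\qquad \tilde B=B-\epsilon\psi(B^\perp)u.
\]
These are nonnegative and leave both $\Lambda_g$ unchanged. The vector $\tilde B$ is a linear function of $B^\perp$ and satisfies $(I-uu^T)\tilde B=B^\perp$. Hence $u$ is not in its span, and conditioning on $\tilde B$ is the same as conditioning on $B$. Finally,
\[
\E[\tilde V(g)\mid\tilde B]=(1+\epsilon-g\nu)\,\psi(B^\perp).
\]
The hypotheses therefore hold with $\tilde\nu=\nu/(1+\epsilon)$, and $\E[\1^TY^m(0)]$ is multiplied by $1+\epsilon$. With conditionally Poisson counts, the distribution of $O$ is unchanged. \qed

\end{document}
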